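\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Tr}{\mathrm{Tr}}

\title{Short proofs of consistency in quantum homodyne tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Homodyne measurements on a light beam determine its density matrix through an ill-posed inverse problem. Artiles, Gill and Gu\c{t}\u{a} gave consistency theorems for two estimators, pattern function projection and sieve maximum likelihood. We give short and complete proofs of both. For the first, the $N\times N$ matrix of pattern functions is an integral of second differences of a rank one matrix, and so has trace norm at most $16(N+2)$. No asymptotics of special functions are needed, and the admissible dimensions improve from $o(n^{3/7})$ and $o(n^{3/10})$ to $o(n^{1/2})$ and $o(n^{1/3})$. For the second, we chain along decreasing upper brackets. Only lower tails of nonnegative variables then occur along the chain, and Markov's inequality replaces the empirical process theory used before. We also restore a square root missing from the printed statement of the second theorem, and show that it is needed.
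\end{abstract}

\section{Introduction}

Since the experiment of \citet{Smithey}, physicists have been able to reconstruct the quantum state of a pulse of light. They prepare many copies of the pulse, and on each they measure a randomly chosen linear combination of the electric and magnetic fields. For a statistician the outcome is an i.i.d.\ sample whose density depends linearly on an unknown infinite matrix $\rho$, which is positive and has trace one.

\citet{AGG}, referred to below as AGG, studied two estimators of $\rho$. Both are $N\times N$ matrices, with $N$ growing with the sample size $n$. The Pattern Function Projection (PFP) estimator averages an unbiased estimator of each entry. AGG showed that it is consistent in Hilbert--Schmidt norm if $N=o(n^{3/7})$, and in trace norm if $N=o(n^{3/10})$. The Sieve Maximum Likelihood (SML) estimator maximizes the likelihood over the $N\times N$ density matrices. For it they gave an exponential bound on the Hellinger error, under a condition on a bracketing entropy integral. These two theorems are their main results, and each rests on a difficult ingredient proved elsewhere.

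The PFP theorem depends on the bound $\sum_{j,k<N}\|f_{j,k}\|_\infty^2=O(N^{7/3})$ for the pattern functions $f_{j,k}$. \citet{GG} obtain it from Plancherel--Rotach asymptotics for the regular and irregular solutions of the oscillator equation, with Airy functions near the turning points. The same bound underlies the recent results of \citet{Gandhari} and \citet{Straeter}. \citet{ABM} take another route, through uniform estimates for Laguerre polynomials, and reach a variance bound of order $N^{17/6}/n$.

We shall not estimate individual pattern functions at all. Taken together they form a matrix which is obtained by applying the filter of classical tomography to a matrix of \emph{rank one}. Bounds on a single vector and its first two derivatives therefore suffice, and these follow from the Cauchy--Schwarz inequality. The resulting variance bound is of order $N^2/n$.

The SML theorem is deduced in AGG from Theorem 10.13 of \citet{Geer}, a relative of the results of \citet{WS}. Behind these lies the chaining argument of \citet{Ossiander}, which combines Bernstein's inequality with a truncation adapted to each level of the chain. The truncation is still present in the later treatments of \citet{Pollard} and \citet{GL}. The recent sieve theorem of \citet{Kaji} likewise goes through a maximal inequality for the Bernstein ``norm''.

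The purpose of the truncation is to control the upper tails of the links. But if a function is approached from above by a \emph{decreasing} sequence of brackets, then every link is a nonnegative variable which enters with a minus sign. Only its lower tail matters, and a second moment controls that. This gives a direct proof, in about a page, under the original entropy condition and with an explicit constant. It uses no truncation, no Bernstein inequality and no division of the model into Hellinger shells.

The elementary tools in both arguments are classical, and we credit them where they appear. We have not met the trace norm bound or the chaining without truncation in the literature. Apart from the improvements, our statements differ from those of AGG in one respect. Their $\chi^2$ approximation error must appear under a square root, because the assertion is false without it (Remark~\ref{rem.root}).

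Section~\ref{sec.background} describes the model. Section~\ref{sec.estimation} proves the two theorems and transfers them to the Wigner function. Section~\ref{sec.conclusion} lists some remaining questions.

\section{Physical background}\label{sec.background}

\subsection{Summary of statistical problem}

Let $\psi_0,\psi_1,\dots$ be the Hermite functions. They are real, form an orthonormal basis of $L_2(\R)$, and satisfy
\begin{equation}\label{eq.ladder}
\psi_k'=\sqrt{k/2}\,\psi_{k-1}-\sqrt{(k+1)/2}\,\psi_{k+1}.
\end{equation}
A \emph{state}, or density matrix, is a positive operator $\rho$ of trace one. Its entries are $\rho_{j,k}=\langle\psi_j,\rho\psi_k\rangle$, the inner product being linear on the right. The data $Y_\ell=(X_\ell,\Phi_\ell)$, $\ell=1,\dots,n$, are independent points of $\R\times[0,\pi]$ with Lebesgue density
\begin{equation}\label{eq.density}
p_\rho(x,\phi)=\frac1\pi\sum_{j,k\ge0}\rho_{j,k}\,\psi_j(x)\psi_k(x)e^{-i(j-k)\phi}.
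\end{equation}
The map $A\mapsto p_A$ extends linearly to trace class operators. It preserves positivity, and $\int p_A=\Tr A$.

For operators we use the norms $\|A\|_1=\Tr|A|$ and $\|A\|_2=(\Tr A^*A)^{1/2}$. We have $\|A\|_2\le\|A\|_1$, and $\|A\|_1\le\sqrt N\|A\|_2$ if $A$ has rank at most $N$. For probability densities we put
\[
h(p,q)=\|\sqrt p-\sqrt q\|_2,\qquad \chi^2(p,q)=\int\frac{(p-q)^2}{q}=\int\frac{p^2}{q}-1,
\]
and recall that $h\le\sqrt2$ and $h^2\le\|p-q\|_1\le2h$.

Let $\Pi_N$ be the projection onto the span of $\psi_0,\dots,\psi_{N-1}$. Write $\rho_N=\Pi_N\rho\Pi_N$ and $b_N(\rho)=1-\Tr\rho_N$, so that $b_N(\rho)\to0$. In the decomposition $\rho-\rho_N=(\mathbf 1-\Pi_N)\rho+\Pi_N\rho(\mathbf 1-\Pi_N)$, each term has trace norm at most $\|(\mathbf 1-\Pi_N)\rho^{1/2}\|_2\|\rho^{1/2}\|_2=\sqrt{b_N(\rho)}$. This gives the familiar ``gentle measurement'' inequality \citep[cf.][]{Winter}
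\begin{equation}\label{eq.bias}
\|\rho-\rho_N\|_1\le2\sqrt{b_N(\rho)}.
\end{equation}

\subsection{Quantum homodyne tomography}

The two fields are represented by $\mathbf Q$, multiplication by $x$, and $\mathbf P=-i\,d/dx$. Given $\Phi=\phi$, the apparatus measures the quadrature
\[
\mathbf X_\phi=\mathbf Q\cos\phi+\mathbf P\sin\phi=U_\phi\mathbf QU_\phi^*,
\qquad U_\phi\psi_k=e^{ik\phi}\psi_k .
\]
Thus \eqref{eq.density} says that $\Phi$ is uniform and that $\E(e^{-itX}\mid\Phi=\phi)=\Tr(\rho e^{-it\mathbf X_\phi})$.

The state is recovered by Fourier inversion. Put $\mathbf D=e^{i(\alpha\mathbf Q+\beta\mathbf P)}$. Moyal's identity, a form of Plancherel's theorem \citep[Chapter 1]{Folland}, states that for $\xi,\psi,\varphi\in L_2(\R)$,
\begin{equation}\label{eq.moyal}
\frac1{2\pi}\iint\overline{\langle\xi,\mathbf D\xi\rangle}\,\langle\psi,\mathbf D\varphi\rangle\,d\alpha\,d\beta
=\langle\psi,\xi\rangle\langle\xi,\varphi\rangle .
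\end{equation}

\section{Density matrix estimation}\label{sec.estimation}

The pattern functions go back to \citet{DMP}; see also \citet{Leonhardt}. They are the entries of $K(\mathbf Q-x\mathbf 1)$, where $K(x)=\frac12\int|t|e^{itx}dt$ is the tomographic kernel:
\begin{equation}\label{eq.pattern}
f_{j,k}(x)=\frac12\int_\R|t|\,e^{-itx}\langle\psi_j,e^{it\mathbf Q}\psi_k\rangle\,dt,
\qquad F_{j,k}(x,\phi)=f_{j,k}(x)e^{i(j-k)\phi}.
\end{equation}
The inner product here is the Fourier transform of $\psi_j\psi_k$. It decreases rapidly, which justifies the interchanges of integrals below. We have
\begin{equation}\label{eq.unbiased}
\E F_{j,k}(X,\Phi)=\frac1{2\pi}\int_0^\pi\!\!\int_\R\Tr(\rho e^{-it\mathbf X_\phi})\,
\langle\psi_j,e^{it\mathbf X_\phi}\psi_k\rangle\,|t|\,dt\,d\phi=\rho_{j,k}.
\end{equation}
Indeed, if $\rho$ projects onto a unit vector $\xi$, the last equality is \eqref{eq.moyal} in polar coordinates. Every state is a mixture of such projections.

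\subsection{Pattern function projection estimation}

Let $F^{(N)}=[F_{j,k}]_{j,k<N}$, extended by zeros. The PFP estimator is
\[
\hat\rho^{(N,n)}=\frac1n\sum_{\ell=1}^nF^{(N)}(X_\ell,\Phi_\ell),
\]
and by \eqref{eq.unbiased} its mean is $\rho_N$. To bound its variance, introduce the vector and the rank one matrix
\[
v(x)=(\psi_0(x),\dots,\psi_{N-1}(x))^{T},\qquad G(x)=v(x)v(x)^T .
\]
Insert $\pi|t|=\int_0^\infty(2-e^{ity}-e^{-ity})\,y^{-2}dy$ into \eqref{eq.pattern} and invert the Fourier transform. We obtain the classical singular integral form of the tomographic filter:
\begin{equation}\label{eq.difference}
[f_{j,k}(x)]_{j,k<N}=\int_0^\infty\frac{2G(x)-G(x+y)-G(x-y)}{y^2}\,dy .
\end{equation}
As in the Landau--Kolmogorov inequalities, such an integral is controlled by $G''$ for small $y$ and by $G$ for large $y$.

\begin{lemma}\label{lem.pattern}
For all $N\ge1$ and all $(x,\phi)$, we have $\|F^{(N)}(x,\phi)\|_1\le16(N+2)$.
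\end{lemma}

\begin{proof}
Put $\lambda=\sqrt{2(N+2)}$. Take a unit vector $a\in\R^N$ and let $u(x)=a^Tv(x)$, so that $\|u\|_2=1$. By \eqref{eq.ladder}, differentiation maps the range of $\Pi_M$ into that of $\Pi_{M+1}$ with norm at most $\sqrt{2M}$. Hence $\|u^{(r)}\|_2\le\lambda^r$ for $r\le3$. For $r\le2$ it follows that
\[
u^{(r)}(x)^2=\int_{-\infty}^xu^{(r)}u^{(r+1)}-\int_x^\infty u^{(r)}u^{(r+1)}
\le\|u^{(r)}\|_2\|u^{(r+1)}\|_2\le\lambda^{2r+1}.
\]
Maximizing over $a$ bounds the Euclidean length: $|v^{(r)}(x)|\le\lambda^{r+1/2}$. A matrix $ab^T$ has trace norm $|a||b|$, so at every point
\[
\|G\|_1\le\lambda,\qquad\|G''\|_1\le2|v||v''|+2|v'|^2\le4\lambda^3 .
\]
The numerator in \eqref{eq.difference} therefore has trace norm at most $\min(4\lambda^3y^2,4\lambda)$. Since $F^{(N)}(x,\phi)$ is the matrix \eqref{eq.difference} conjugated by the unitary $U_\phi$,
\[
\|F^{(N)}(x,\phi)\|_1\le\int_0^{1/\lambda}4\lambda^3\,dy+\int_{1/\lambda}^\infty\frac{4\lambda}{y^2}\,dy=8\lambda^2 .\qedhere
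\]
\end{proof}

The first theorem of AGG follows at once, with a wider range of dimensions.

\begin{theorem}\label{th.pfp}
For every state $\rho$ and all $N,n\ge1$,
\begin{align*}
\E\|\hat\rho^{(N,n)}-\rho\|_2^2&\le\|\rho-\rho_N\|_2^2+256(N+2)^2/n,\\
\E\|\hat\rho^{(N,n)}-\rho\|_1&\le\|\rho-\rho_N\|_1+16(N+2)\sqrt{N/n}.
\end{align*}
Let $N=N(n)\to\infty$. Then the first risk tends to zero if $N=o(n^{1/2})$, and the second if $N=o(n^{1/3})$.
\end{theorem}

\begin{proof}
By independence, \eqref{eq.unbiased} and Lemma~\ref{lem.pattern},
\[
\E\|\hat\rho^{(N,n)}-\rho_N\|_2^2\le\frac1n\E\|F^{(N)}(X,\Phi)\|_2^2\le\frac{256(N+2)^2}{n}.
\]
The first bound follows by Pythagoras' theorem. The second follows from the triangle inequality, the bound $\|\hat\rho^{(N,n)}-\rho_N\|_1\le\sqrt N\|\hat\rho^{(N,n)}-\rho_N\|_2$ and Jensen's inequality. Both bias terms tend to zero by \eqref{eq.bias}.
\end{proof}

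\subsection{Sieve maximum likelihood estimation}

Let $\mathcal Q(n)$ be the set of states $\sigma$ with $\sigma=\sigma_N$, where $N=N(n)$, and let $\mathcal P(n)=\{p_\sigma:\sigma\in\mathcal Q(n)\}$. The SML estimator $\bar\rho^{(n)}$ maximizes $\prod_\ell p_\sigma(Y_\ell)$ over the compact set $\mathcal Q(n)$. We write $\bar p_n$ for its density. Its accuracy depends on the approximation error
\[
\tau_n=\inf_{q\in\mathcal P(n)}\chi^2(p_\rho,q)
\]
and on the size of the sieve, which is measured as follows.

\begin{definition}
Let $\mathcal P$ be a class of probability densities. A \emph{bracket of width $u$} is a pair of functions $l\le r$ with $\|r-l\|_2\le u$. The \emph{entropy} $H(u)$ of $\mathcal P$ is the logarithm of the least number of brackets of width $u$ needed so that each $q\in\mathcal P$ satisfies $l\le\sqrt q\le r$ for one of them.
\end{definition}

The entropy integral condition of AGG on a number $\delta>0$ is
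\begin{equation}\label{eq.entropy}
\max\Big\{\int_{\delta^2/c}^{\delta}H^{1/2}(u)\,du,\ \delta\Big\}\le\frac{\sqrt n\,\delta^2}{c},
\end{equation}
where $c$ is a universal constant. We take $c=250$; any larger value works too. The theorem will be proved from \eqref{eq.entropy} alone. To exhibit an admissible $\delta$, we first bracket the matrices themselves, following the idea of AGG.

\begin{proposition}\label{prop.entropy}
The entropy of $\mathcal P(n)$ satisfies $H(u)\le N^2\log(1+4N/u^2)$. For $n\ge2$, condition \eqref{eq.entropy} holds with $\delta=2cN\sqrt{(\log n)/n}$.
\end{proposition}

\begin{proof}
Put $\eta=u^2/(2N)$. The Hermitian $N\times N$ matrices with the operator norm form a real space of dimension $N^2$, whose unit ball contains $\mathcal Q(n)$. By comparison of volumes, a maximal $\eta$-separated subset of $\mathcal Q(n)$ has at most $(1+2/\eta)^{N^2}$ elements. Every member of $\mathcal Q(n)$ lies between $\sigma-\eta\Pi_N$ and $\sigma+\eta\Pi_N$ for one such element $\sigma$. The square root of its density then lies between $l=(p_\sigma-\eta p_{\Pi_N})_+^{1/2}$ and $r=(p_\sigma+\eta p_{\Pi_N})^{1/2}$, and $\int(r-l)^2\le\int(r^2-l^2)\le2\eta N=u^2$.

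For the stated $\delta$ we have $n\delta^2/c^2=4N^2\log n\ge1$ and $H(\delta^2/c)\le N^2\log(1+n^2)\le n\delta^2/c^2$. As $H$ is nonincreasing, \eqref{eq.entropy} follows.
\end{proof}

The main step is a likelihood ratio inequality of the kind proved by \citet{WS}. It has nothing to do with quantum states. For a sample $Y_1,\dots,Y_n$ from a density $p$, write $PZ=\int Zp$ and $P_nZ=n^{-1}\sum_\ell Z(Y_\ell)$. Our only probabilistic tool is Markov's inequality applied to $\exp(nP_nZ)$:
\begin{equation}\label{eq.markov}
P_nZ\le\log Pe^Z+s/n\qquad\text{except with probability at most }e^{-s}.
\end{equation}
If $D\ge0$ and $\theta>0$, then $\log Pe^{-\theta D}\le-\theta PD+\theta^2PD^2/2$, because $e^{-x}\le1-x+x^2/2$ for $x\ge0$. Taking $Z=-\theta D$ gives the well known lower tail bound \citep[e.g.][]{Maurer}
\begin{equation}\label{eq.lower}
P_nD\ge PD-\frac\theta2PD^2-\frac s{n\theta}\qquad\text{except with probability at most }e^{-s}.
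\end{equation}
Two other standard devices appear in the proof. One is making successive brackets nested. The other is averaging with the true density to keep the logarithm bounded below \citep{BM,Geer}, which we do at the level of square roots.

\begin{lemma}\label{lem.ratio}
Let $\mathcal P$ be any class of densities satisfying \eqref{eq.entropy} with $0<\delta\le\sqrt2$, and let $p$ be any density. Outside an event of probability at most $2\exp(-n\delta^2/c^2)$,
\[
P_n\log\frac qp\le\frac{\delta^2}2-\Big(h(p,q)-\frac\delta4\Big)^2\qquad\text{for all }q\in\mathcal P .
\]
\end{lemma}

\begin{proof}
\emph{The scales.} Put $\gamma=n\delta^2/c^2$, which is at least $1$ by \eqref{eq.entropy}. Let $\epsilon_k=2^{-k}\delta/4$, and choose $m\ge0$ with $2\delta^2/c\le\epsilon_m<4\delta^2/c$. Set $s_k=\sum_{j=0}^k(H(\epsilon_j)+\gamma)$. Since $\epsilon_jH^{1/2}(\epsilon_j)\le2\int_{\epsilon_j/2}^{\epsilon_j}H^{1/2}$, subadditivity of the square root and \eqref{eq.entropy} give
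\begin{equation}\label{eq.budget}
\sum_{k=0}^m\epsilon_k\sqrt{\frac{s_k}n}
\le\frac2{\sqrt n}\sum_{j=0}^m\epsilon_j\big(H^{1/2}(\epsilon_j)+\sqrt\gamma\big)\le\frac{5\delta^2}c .
\end{equation}
In particular $s_0/n\le400\,\delta^2/c^2$.

\emph{The chain.} Fix a minimal family of brackets of each width $\epsilon_0,\dots,\epsilon_m$. Given $q\in\mathcal P$, let $r_k$ be the upper end of a bracket of the $k$th family containing $\sqrt q$. On $\{p>0\}$ define
\[
g=\sqrt{q/p},\qquad g_k=\min(r_0,\dots,r_k)/\sqrt p,\qquad w=\frac2{1+g_0},\qquad D_k=w\,(g_{k-1}-g_k).
\]
Then $g_0\ge\dots\ge g_m\ge g\ge0$ and $P(g_k-g)^2\le\epsilon_k^2$. Hence, for $1\le k\le m$, we have $D_k\ge0$ and $PD_k^2\le4\epsilon_{k-1}^2=16\epsilon_k^2$. By the inequality $x\le(1+x)^2/4$ and concavity of the logarithm,
\begin{equation}\label{eq.chain}
\log g\le2\log\frac{1+g_m}2\le2\log\frac{1+g_0}2-w(g_0-g_m)=2\log\frac{1+g_0}2-\sum_{k=1}^mD_k .
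\end{equation}

\emph{The union bound.} Apply \eqref{eq.markov} to $Z=\log\frac{1+g_0}2$ with $s=s_0$, and use $\log x\le x-1$. Apply \eqref{eq.lower} to $D_k$ with $s=s_k$ and $\theta=\sqrt{s_k/n}/(2\epsilon_k)$. The resulting inequalities are
\begin{equation}\label{eq.good}
2P_n\log\frac{1+g_0}2\le P(g_0-1)+\frac{2s_0}n,\qquad P_nD_k\ge PD_k-6\epsilon_k\sqrt{\frac{s_k}n}.
\end{equation}
The inequality at level $k$ depends on $q$ only through $(r_0,\dots,r_k)$, for which there are at most $e^{s_k-(k+1)\gamma}$ possibilities. So \eqref{eq.good} holds for all $q$ and $k$ outside an event of probability at most $\sum_{k\ge0}e^{-(k+1)\gamma}\le2e^{-\gamma}$. Outside that event, \eqref{eq.budget}--\eqref{eq.good} yield
\[
P_n\log g\le P\big[g_0-1-w(g_0-g_m)\big]+\Big(\frac{800}{c^2}+\frac{30}c\Big)\delta^2 .
\]

\emph{The mean.} Write $h=h(p,q)$. Then $P(g-1)=-h^2/2$ and $P(g-1)^2\le h^2$. Also $|1-w|\le|g_0-1|$, so $1-w$ has $L_2(P)$ norm at most $h+\epsilon_0$. By Cauchy--Schwarz, the expectation on the right above is
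\[
P(g-1)+P(g_m-g)+P\big[(1-w)(g_0-g_m)\big]\le-\frac{h^2}2+\epsilon_m+(h+\epsilon_0)\epsilon_0 .
\]
Multiply by two, and use $\epsilon_0=\delta/4$ and $\epsilon_m<4\delta^2/c$:
\[
P_n\log\frac qp\le-\Big(h-\frac\delta4\Big)^2+\Big(\frac3{16}+\frac{68}c+\frac{1600}{c^2}\Big)\delta^2 .
\]
For $c\ge250$ the last coefficient is less than $1/2$.
\end{proof}

The second theorem of AGG now follows by the usual comparison of the estimator with one good element of the sieve.

\begin{theorem}\label{th.sml}
Suppose that $\mathcal P(n)$ and $\delta_n$ satisfy \eqref{eq.entropy}. Then for every state $\rho$,
\[
\Prob\big(h(\bar p_n,p_\rho)\ge\delta_n+\sqrt{\tau_n}\big)\le3\exp(-n\delta_n^2/c^2).
\]
\end{theorem}

\begin{proof}
Write $\delta=\delta_n$ and $p=p_\rho$. We may assume $\delta\le\sqrt2$ and $\tau_n<\infty$, since otherwise the event is empty. Choose $q\in\mathcal P(n)$ with $\chi^2(p,q)\le\tau_n+\delta^2/c^2$. Apply \eqref{eq.markov} with $s=n\delta^2/c^2$ to $Z=\log(p/q)$, for which $Pe^Z=1+\chi^2(p,q)$. Except with probability at most $e^{-s}$,
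\[
P_n\log\frac{\bar p_n}p\ge P_n\log\frac qp\ge-\tau_n-\frac{2\delta^2}{c^2}.
\]
Together with Lemma~\ref{lem.ratio} this shows that, except with probability at most $3e^{-s}$,
\begin{equation}\label{eq.final}
\Big(h(\bar p_n,p)-\frac\delta4\Big)^2\le\tau_n+\Big(\frac12+\frac2{c^2}\Big)\delta^2<\Big(\sqrt{\tau_n}+\frac{3\delta}4\Big)^2 .
\end{equation}
Taking square roots gives $h(\bar p_n,p)<\delta+\sqrt{\tau_n}$.
\end{proof}

To pass from densities to states, AGG use a matrix version of Scheff\'e's lemma. Here Lemma~\ref{lem.pattern} does the job directly. For any states $\sigma,\rho$ and any $M\ge1$, equation \eqref{eq.unbiased} gives $\sigma_M-\rho_M=\int F^{(M)}(p_\sigma-p_\rho)$. Therefore
\begin{equation}\label{eq.inverse}
\|\sigma_M-\rho_M\|_1\le32(M+2)\,h(p_\sigma,p_\rho).
\end{equation}

\begin{corollary}\label{cor.sml}
A sequence of states converges to $\rho$ in trace norm if and only if their densities converge to $p_\rho$ in Hellinger distance. Suppose that $\tau_n\to0$, that $\delta_n\to0$ satisfies \eqref{eq.entropy}, and that $\sum_n\exp(-n\delta_n^2/c^2)<\infty$. Then $\|\bar\rho^{(n)}-\rho\|_1\to0$ almost surely. Such $\delta_n$ exist whenever $N(n)=o(\sqrt{n/\log n})$.
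\end{corollary}

\begin{proof}
Splitting $\sigma-\rho$ into positive and negative parts shows that $h(p_\sigma,p_\rho)^2\le\|p_\sigma-p_\rho\|_1\le\|\sigma-\rho\|_1$. Conversely, let $\Delta$ be the right side of \eqref{eq.inverse}. Then $b_M(\sigma)\le b_M(\rho)+\Delta$, and so \eqref{eq.bias} gives
\[
\|\sigma-\rho\|_1\le\Delta+4\sqrt{b_M(\rho)+\Delta}.
\]
Let first $h\to0$ and then $M\to\infty$. Almost sure convergence now follows from Theorem~\ref{th.sml} and the Borel--Cantelli lemma. For the last claim take $\delta_n$ from Proposition~\ref{prop.entropy}, for which $\exp(-n\delta_n^2/c^2)\le n^{-4}$.
\end{proof}

\begin{remark}\label{rem.root}
AGG print the threshold in Theorem~\ref{th.sml} as $\delta_n+\tau_n$. They define $\tau_n$ by an ``argmin'' of the $\chi^2$-distance, where the minimal value is evidently meant. If $\tau_n\le\delta_n^2/20$, the first inequality in \eqref{eq.final} gives $h<\delta_n$, so the printed form is valid in that range. In general it is false, as the following example shows.

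Let $\mu_k=\max_{j\le k}\int\psi_j^4/\psi_0^2$, which is finite and at least $1$. Let $\rho$ be diagonal, with entries $a_k=4^{-k}/\mu_k$ for $k\ge1$ and $a_0=1-\sum_{k\ge1}a_k\ge2/3$. Put $b=b_N(\rho)\le\frac43a_N$, and write $\rho=(1-b)\sigma+b\sigma'$ with $\sigma=\rho_N/(1-b)\in\mathcal Q(n)$. Since $p_\sigma\ge a_0\psi_0^2/\pi$, convexity of the square gives
\[
\tau_n\le b^2\int\frac{p_{\sigma'}^2}{p_\sigma}\le\frac b{a_0}\sum_{k\ge N}a_k\mu_k\le3\cdot4^{-N}a_N .
\]
On the other hand, the $(N,N)$ entry of $\bar\rho^{(n)}$ is zero. So \eqref{eq.inverse} with $M=N+1$ gives $h(\bar p_n,p_\rho)\ge a_N/(32(N+3))$ for every sample. Take $\delta_n$ from Proposition~\ref{prop.entropy}, and let $N(n)\to\infty$ so slowly that $\delta_n=o(a_N/N)$. Then $\tau_n\to0$ and $n\delta_n^2\to\infty$, yet $h(\bar p_n,p_\rho)>\delta_n+\tau_n$ with probability one for all large $n$.
\end{remark}

\subsection{Wigner function estimation}

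The Wigner function $W_A$ of a selfadjoint trace class operator $A$ depends linearly on $A$. It satisfies $\|W_A\|_2^2=\|A\|_2^2/(2\pi)$ and $\|W_A\|_\infty\le\|A\|_1/\pi$ \citep{Leonhardt}. Let $\widehat W^{(n)}$ and $\overline W^{(n)}$ be the Wigner functions of $\hat\rho^{(N,n)}$ and $\bar\rho^{(n)}$.

\begin{corollary}
For every state $\rho$,
\[
\E\|\widehat W^{(n)}-W_\rho\|_2^2\le\|W_{\rho_N}-W_\rho\|_2^2+\frac{128(N+2)^2}{\pi n}.
\]
Under the conditions of Corollary~\ref{cor.sml}, $\overline W^{(n)}\to W_\rho$ almost surely, both in $L_2(\R^2)$ and uniformly.
\end{corollary}

\begin{proof}
Use the two norm relations with $A=\hat\rho^{(N,n)}-\rho$ in Theorem~\ref{th.pfp}, and with $A=\bar\rho^{(n)}-\rho$ in Corollary~\ref{cor.sml}.
\end{proof}

\section{Concluding remarks}\label{sec.conclusion}

The two consistency theorems come down to two observations. The pattern functions are easier to bound as one matrix than one at a time, and a decreasing chain of upper brackets needs only lower tail bounds. Several questions are not addressed here.

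\begin{itemize}
\item \emph{Rates of convergence.} Theorem~\ref{th.pfp} and \eqref{eq.bias} give a rate on any class of states for which $b_N(\rho)$ decays at a known speed. We make no claim that these rates, or the exponents $1/2$ and $1/3$, are optimal.

\item \emph{Choice of dimension.} \citet{Kahn} proves oracle inequalities for penalized versions of both estimators. Lemmas~\ref{lem.pattern} and~\ref{lem.ratio} hold for finite samples with explicit constants, and might shorten that analysis too.

\item \emph{Noisy observations.} Theorem~\ref{th.sml} and Proposition~\ref{prop.entropy} use only that $A\mapsto p_A$ is linear and positive with $\int p_A=\Tr A$. They therefore remain valid for inefficient detectors. Lemma~\ref{lem.pattern} does not carry over, since the noise changes the filter in \eqref{eq.pattern}.
\end{itemize}

\end{document}
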